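\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{{\Omega_0}}
\newcommand{\om}{{\Omega}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title[Local data assimilation at high Reynolds number]
{Data assimilation from local observables at high and infinite Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a data assimilation algorithm for the periodic Euler and Navier--Stokes equations that uses finitely many velocity averages from a fixed, arbitrarily small subdomain. Its parameters and accuracy are uniform as the viscosity $\nu$ tends to zero. Without a good first guess, it recovers any two-dimensional flow with bounded vorticity, and any smooth three-dimensional flow, throughout the \emph{wake} of the subdomain, that is, on the fluid that has recently passed through it. The number of observations is polynomial in the inverse of the tolerance. For regular flows whose wake fills the domain, convergence is exponential, and it is exact once the mesh size is of order $\sqrt\nu$. For the Euler equations we prove unique continuation into the wake. We also show that local observations determine the whole flow with Lipschitz stability if every particle enters the subdomain, and only if every particle meets its closure.
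\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

A forecast needs the present state of a fluid, and instruments report only a small part of it. Data assimilation tries to supply the rest by combining a history of measurements with the equations of motion \cite{Kal}. For the two-dimensional Navier--Stokes equations this is known to succeed when the measurements cover the whole domain at a sufficiently fine resolution. Two basic results are the convergence of the nudging scheme of Azouani, Olson and Titi \cite{AOT} and the accuracy of the 3D-Var filter \cite{BLSZ}. With global data and a smooth reference flow there are also error bounds whose constants are independent of the viscosity \cite{GN}.

Often, however, only one region can be instrumented. Biswas, Bradshaw and Jolly \cite{BBJ} asked whether data from a fixed subdomain suffice. They proved that a spectrally filtered nudging scheme reaches any prescribed tolerance if the reference flow is analytic with a large enough radius. Their mesh size is exponentially small in a power of the Grashof number and of the inverse tolerance. They also obtained exact convergence when only a thin boundary layer is unobserved. In their computations the error failed to decay once the subdomain was reduced to about half of the box. Exact convergence was later proved for a window that moves rapidly over the domain \cite{BBJ2}, and for boundary observations when the forcing is small or the viscosity is large \cite{DP}. In control theory, unique continuation and observability from an arbitrary open set are known for the linearized Navier--Stokes equations \cite{FL,FGIP,BIY}.

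These results for local data all rely on viscosity, and their bounds degenerate as it tends to zero. The flows that motivate the problem have very large Reynolds numbers. We therefore ask which part of a flow can be recovered from local data at a cost that stays bounded in the inviscid limit, and by what algorithm.

Our answer is the wake of the observed region. For a scalar carried by a \emph{known} velocity, the role of trajectories in the vanishing viscosity limit is well understood \cite{CG,GL}. For a fluid the velocity is itself the unknown. Moreover, unobserved eddies anywhere in the domain act on the wake instantly through the pressure, and this effect is not small. What overcomes it is that the wake is joined to the sensors by streaklines, along which the time elapsed since observation is monotone. Within the wake, the influence of distant eddies is a potential flow, which can be continued from the sensors along these lines.

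We turn this into a sequential algorithm. Model tracers are released from the observed region and carried by the \emph{computed} velocity. Their positions and ages define a weight, and the weight defines the background norm of a 3D-Var step. Each cycle consists of one short forecast and one strictly convex minimization. The background norm turns out to control the error, with no smallness condition on the flow or on the initial error. To our knowledge this is the first recovery theorem from a fixed subdomain that is uniform in the viscosity. We also believe that the resulting unique continuation and observability theorems for the Euler equations are new. They are analogous to the theorem of Bardos, Lebeau and Rauch for waves \cite{BLR}.

Several ingredients have precedents. Coron \cite{Cor} and Glass \cite{Gl} control the Euler equations by flushing the domain with a specially designed potential flow. The use of one Carleman weight for a transport equation coupled to a parabolic or elliptic equation appears in \cite{CRZ,BEG,CS}, under geometric hypotheses on a prescribed motion; these works are the closest to ours in method. Carleman weights are used in reconstruction functionals in \cite{BBE}, and observers are projected onto an a priori convex set in \cite{SS}. We represent the error by an impulse variable \cite{Os}, and we treat bounded vorticity by a weighted form of Yudovich's argument \cite{Yu}. The new element is a weight built from the streaklines of an arbitrary flow, in particular those of the estimate.

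Section \ref{sec.main} contains the algorithm and the results, and Section \ref{sec.prelim} collects standard tools. In Section \ref{sec.solve} we show that the algorithm is well defined and describe the weight. The weighted estimates are proved in Section \ref{sec.weighted} and convergence in Section \ref{sec.DA}. Section \ref{sec.geom} treats the geometric condition and its necessity. We conclude with a summary in Section \ref{sec.summary}.

\section{Statement of main results}\label{sec.main}

Let $\Om=\R^d/\Z^d$ with $d\in\{2,3\}$. We consider
\begin{equation}\label{nse}
\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u-\alpha u+f,\qquad \dv u=0,
\end{equation}
where the force $f$, the viscosity $\nu\in[0,1]$ and the drag coefficient $\alpha\in[0,1]$ are known. Both $\nu=0$ and $\alpha=0$ are allowed. Solutions are distributional and continuous in time with values in $L^2$. We write $\|\cdot\|$ for the norm of $L^2(\Om)$ and $\|\cdot\|_U$ for that of $L^2(U)$.

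Fix $M\ge1$. A divergence-free field is \emph{$M$-regular} if
\[
\|u(t)\|_{L^\infty}+\|\curl u(t)\|_{L^\infty}\le M\quad\text{for all }t.
\]
It is \emph{$M$-Lipschitz} if also $\|\nabla u(t)\|_{L^\infty}\le M$. An $M$-regular field satisfies
\begin{equation}\label{loglip}
|u(x,t)-u(y,t)|\le\Lambda\,r\log(1/r),\qquad r=|x-y|\le1/e,
\end{equation}
where $\Lambda$ is a dimensional multiple of $M$. Its particle trajectories are therefore unique \cite{Yu,MB}.

The reference solution $u$ is defined on $[0,T^*)$, with $T^*\le\infty$. What is known about it in advance is the following.
\begin{itemize}
\item[(H)] The solution $u$ is $M$-regular and takes values in a given closed convex set $\cV\subset L^2$ of divergence-free fields. There is $\tau_0>0$ such that every element of $\cV$, prescribed at any time $t_0\in[0,T^*)$, is the initial value of an $M$-regular solution on $[t_0,t_0+\tau_0]$.
\end{itemize}
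We denote by (H$'$) the same hypothesis with $M$-Lipschitz in place of $M$-regular.

Suppose that $d=2$ and that $f$ and $\curl f$ are bounded. Then (H) holds for \emph{every} solution with bounded initial vorticity, on any finite time interval, and with $T^*=\infty$ if $\alpha>0$. Indeed, we can define $\cV$ by bounds on the mean and on $\|\curl v\|_{L^\infty}$, and use \cite{Yu} and the maximum principle. For $d=2$ or $3$, (H$'$) holds if $u$ and $f$ are bounded in $H^3$, with $\cV$ a ball of $H^3$, by the local existence theory \cite{Kato,MB}. In both cases $M$ and $\tau_0$ depend on the stated bounds and not on $\nu$.

\subsection*{Observations and the wake}
Let $\om\subset\Om$ be any nonempty open set. For $h>0$, let $\om^h$ be the union of those cubes of a grid of side $h$ that lie in $\om$. Let $I_hg$ be the average of $g$ on each of these cubes, and zero elsewhere. We include complete local data as the case $h=0$, where $\om^h=\om$ and $I_hg=\chi_\om g$. At the times $t_n=n\tau$ we receive
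\[
y_n=I_hu(t_n)+e_n,\qquad\|e_n\|\le\delta .
\]

Fix a nonempty compact set $K\subset\om$ and a time $T>0$. For $t\ge T$ the \emph{wake} is
\[
W(t)=\{X(t):\ X\text{ is a trajectory of }u\text{ and }X(t')\in K\text{ for some }t'\in[t-T,t]\}.
\]

\subsection*{The algorithm}
Let $K_r$ be the open $r$-neighborhood of $K$. Choose $R\in(0,1/8)$ with $K_{4R}\subset\om$, and put $\beta=e^{-\Lambda(T+5)}$ and $\gamma=2\beta^{-2}$. Choose $0<\sigma\le\min\{T,1/2\}$ so small that
\begin{equation}\label{sigma}
(T+4)\Big(\frac{(2r_0)^\beta}{R}\Big)^\gamma<\sigma,\qquad\text{where }r_0=\big((M+T+2)\sigma\big)^\beta .
\end{equation}
This is possible because the left side is $O(\sigma^2)$. It implies $M\sigma\le r_0<R/2$. Finally, choose a finite set $\Sigma\subset K$ that comes within $\sigma$ of every point of $K$.

Let $v$ denote the computed velocity. At each \emph{release time} $\sigma,2\sigma,\dots$, a tracer is released from each point of $\Sigma$. Tracer $j$ follows $\dot X_j=v(X_j,t)$ and is discarded when its age $a_j(t)$ reaches $T+5$. With $r_j=|x-X_j(t)|$, set
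\begin{equation}\label{Phij}
\Phi_j(x,t)=a_j+(T+4)\Big(\frac{r_j^{\exp(-\Lambda a_j)}}{R}\Big)^\gamma .
\end{equation}
For $k\sigma\le t<(k+1)\sigma$, $k\ge0$, we define the \emph{age function} $\Phi$ and the weight $\rho$ by
\begin{equation}\label{Phi}
\Phi=\min\Big\{T+4+t-k\sigma,\ \min_j\Phi_j\Big\},\qquad\varphi=e^{-\lambda\Phi},\qquad\rho=e^{s\varphi}.
\end{equation}
The inner minimum runs over the tracers present at time $t$, if there are any. The constant $\lambda$ is fixed in the proof, and $s$ is the one tuning parameter. The background norm is given by the quadratic form
\begin{equation}\label{N}
\cN_t(w)=\min\big\{\|\rho(t)m\|^2+s^{-2}\|\rho(t)\zeta\|^2:\ m,\zeta\in L^2,\ \curl m+\zeta=\curl w\big\}.
\end{equation}
This is the square of a weighted $H^{-1}$ norm of the vorticity. It trusts the forecast most on fluid that was observed recently.

Put $\mu=e^{3s}$ and $\tau=\sigma/\lceil e^{3s}\rceil$, so that the release times are among the $t_n$. Starting from any first guess $v(0^-)\in\cV$, repeat the following for $n=0,1,2,\dots$
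\begin{enumerate}[1.]
\item \emph{Analysis.} Let
\begin{equation}\label{analysis}
v(t_n)=\operatorname*{argmin}_{g\in\cV}\Big\{\cN_{t_n}\big(g-v(t_n^-)\big)+\mu\|I_hg-y_n\|^2\Big\}.
\end{equation}
\item \emph{Forecast.} On $[t_n,t_{n+1})$, let $v$ be the solution of \eqref{nse} from $v(t_n)$ provided by (H), and advance the tracers.
\end{enumerate}
The weight at time $t_n$ depends only on $v$ at earlier times. The algorithm is therefore causal, and it needs no knowledge of the true trajectories.

\begin{thm}[Approximate convergence in the wake]\label{thm1}
Assume {\rm(H)}. There are positive constants $\lambda$, $s_*$ and $c$, depending only on $d,M,\tau_0,T,K$ and $\om$, with the following property. If
\begin{equation}\label{params}
s\ge s_*,\qquad0\le\nu\le c/s,\qquad0\le h\le e^{-s},\qquad\delta\le e^{-4s},
\end{equation}
then for every first guess in $\cV$,
\[
\sup_{x\in W(t)}|v(x,t)-u(x,t)|\le e^{-cs}\qquad\text{for all }t\in[T,T^*).
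\]
\end{thm}

{\bf Comments on Theorem \ref{thm1}:}
\begin{enumerate}
\item For a small tolerance $\epsilon$, take $s=c^{-1}\log(1/\epsilon)$. The number of cells, the sampling frequency and the gain $\mu$ are then powers of $1/\epsilon$. The same parameters work for all sufficiently small $\nu\ge0$. The restriction on $\nu$ only excludes tolerances below $e^{-c^2/\nu}$.
\item No geometric condition is imposed on the flow or on $\om$, and analyticity is not used. In two dimensions with drag, the theorem applies for all time to every solution with bounded initial vorticity.
\item We prove the bound on the set $\{\Phi\le T+1\}$ and show that this set contains $W(t)$. The algorithm thus computes a region in which its own output is guaranteed.
\item Step \eqref{analysis} is an implicit nudging step taken in the metric $\cN_{t_n}$. As in \cite{BBJ} the data are local, but here the correction also acts outside $\om$.
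\end{enumerate}

We say that $u$ is \emph{flushed} through $K$ if $W(t)=\Om$ for all $t\in[T,T^*)$. Theorem \ref{thm1} then gives global recovery. For example, if $\om$ is an arbitrarily thin neighborhood of $K=\{x_1=0\}$, every flow with $u_1\ge1/T$ is flushed, however large its fluctuations. In the Lipschitz class, flushing yields synchronization.

\begin{thm}[Exact convergence for flushed flows]\label{thm2}
Assume {\rm(H$'$)} and that $u$ is flushed through $K$. The constants of Theorem \ref{thm1} can be chosen so that \eqref{params} implies, for every first guess in $\cV$,
\[
\|v(t)-u(t)\|\le e^{4s}\big(e^{-cs(t-T)}+h_\nu+\delta\big)\qquad\text{for all }t\in[T,T^*).
\]
Here $h_\nu=0$ if $h^2\le\tau^3\nu$, and $h_\nu=h$ otherwise.
\end{thm}

Fix $s=s_*$, so that $\mu$ and $\tau$ are independent of $\nu$. Noise is then amplified by a factor independent of $\nu$. With exact data and $T^*=\infty$, the error tends to zero exponentially using $O(\nu^{-d/2})$ cells, all inside $\om$. This is the dependence on $\nu$ in the condition $\mu h^2\lesssim\nu$ that \cite{AOT} imposes on global data. With complete data on $\om$, we obtain exact synchronization for the Euler equations.

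Our last result does not involve the algorithm. It shows that flushing is the right condition.

\begin{thm}[The geometric condition]\label{thm3}
Let $u$ and $v$ solve \eqref{nse} on $[0,T]$, and put $\mathcal O(u,v)=\sup_{0\le t\le T}\|u(t)-v(t)\|_\om$.
\begin{enumerate}[\rm(a)]
\item If $u$ and $v$ are $M$-regular, then
\[
\sup_{x\in W(T)}|u(x,T)-v(x,T)|\le C\big(\mathcal O(u,v)^c+e^{-c/\nu}\big),
\]
where $C,c>0$ depend only on $d,M,T,K$ and $\om$. The last term is absent if $\nu=0$. In particular, two such Euler flows that agree in $\om\times[0,T]$ agree in the wake.
\item Let $\nu=0$ and let $u$ be $M$-Lipschitz. If every trajectory of $u$ meets $\om$ during $[0,T]$, there is $C$ such that
\begin{equation}\label{obs}
\sup_{0\le t\le T}\|u(t)-v(t)\|\le C\,\mathcal O(u,v)
\end{equation}
for every $M$-Lipschitz solution $v$.
\item Let $\nu=0$ and let $u$ be smooth. If some trajectory of $u$ avoids $\overline\om$ during $[0,T]$, then for every $C$ there are solutions $v$, arbitrarily close to $u$ in $C([0,T];C^\infty)$, for which \eqref{obs} fails.
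\end{enumerate}
\end{thm}

Outside the wake even uniqueness can fail; see Remark \ref{rmk.vortex}.

\section{Preliminaries}\label{sec.prelim}

From now on $C$ and $c$ denote positive constants with the dependence stated in Theorem \ref{thm1}. They may depend on $\lambda$, but not on $s,\nu,\alpha,h,\delta$ or time. The symbol $c_d$ denotes constants depending only on $d$. We first fix $\lambda$ and then take $s$ large, without always saying so. When $d=2$ we regard velocities as horizontal vectors and vorticities as vertical vectors in $\R^3$, independent of $x_3$.

\subsection{Flows with bounded vorticity}
If $g>0$ satisfies $g'\le\Lambda g\log(1/g)$ whenever $g\le1/e$, then
\begin{equation}\label{osgood}
g(t)\le g(0)^{\exp(-\Lambda t)}
\end{equation}
for as long as the right side is less than $1/e$. By \eqref{loglip}, this applies to the distance between two trajectories.

The difference $w=v-u$ of two $M$-regular solutions satisfies $\|w\|_{H^1}\le C$ and
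\begin{equation}\label{weq}
\partial_tw+v\cdot\nabla w+w\cdot\nabla u+\nabla q=\nu\Delta w-\alpha w,\qquad-\Delta q=\dv\big(w\cdot\nabla(u+v)\big).
\end{equation}
Hence $\|\partial_tw\|_{H^{-1}}\le C$, and interpolation gives
\begin{equation}\label{timecont}
\|w(t)-w(t')\|^2\le C|t-t'|.
\end{equation}
If both solutions are $M$-Lipschitz, then for $t'\le t$,
\begin{equation}\label{energy}
\|\nabla q\|\le2M\|w\|,\qquad\|w(t)\|^2+2\nu\int_{t'}^t\|\nabla w\|^2\le e^{2M(t-t')}\|w(t')\|^2 .
\end{equation}

\subsection{The local interpolant}
The operator $I_h$ is an orthogonal projection of $L^2(\Om)$. Since $h\le e^{-s}$, we have $K_{3R}\subset\om^h$. The Poincar\'e inequality on each cube gives
\begin{equation}\label{interp}
\|g-I_hg\|_{\om^h}\le h\|\nabla g\|.
\end{equation}

\subsection{A Carleman inequality}
We use the classical estimate for the Laplacian; see \cite[Chapter 8]{Hor} or \cite[Section 3]{LRL}.

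\begin{thm}[\cite{Hor,LRL}]\label{thm.carl}
Let $U\subset\R^d$ be bounded and open, and let $\Psi\in C^\infty(\overline U)$ satisfy $\nabla\Psi\ne0$ on $\overline U$. There is $\lambda_0$ such that, for each $\lambda\ge\lambda_0$ and $\psi=e^{-\lambda\Psi}$, there are $C$ and $s_0$ with
\[
s^3\|e^{s\psi}g\|_U^2+s\|e^{s\psi}\nabla g\|_U^2\le C\|e^{s\psi}\Delta g\|_U^2\qquad\text{for }g\in H^2_0(U),\ s\ge s_0 .
\]
The constants are uniform when $\Psi$ ranges over a compact family of such functions.
\end{thm}

We apply it to $\Psi=\Phi_j(\cdot,t)$ on the annulus $U=\{r_0/4<r_j<3R\}$. Up to translation these functions form a compact family, indexed by $a_j\in[0,T+5]$. We require $\lambda\ge\lambda_0$. Extend $\psi$ from $U$ to a function on $\Om$ whose derivatives are bounded uniformly over the family, and put
\[
P=e^{s\psi}\Delta e^{-s\psi}=\Delta-2s\nabla\psi\cdot\nabla+s^2|\nabla\psi|^2-s\Delta\psi,\qquad A=s^2-\Delta .
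\]
We need the estimate with two fewer derivatives. This follows by a standard commutation.

\begin{lem}\label{lem.shift}
If $z\in L^2(\Om)$ is supported in $\{r_0/2\le r_j\le2R\}$, then $\|z\|\le Cs^{1/2}\|A^{-1}Pz\|$.
\end{lem}

\begin{proof}
For $g\in H_0^2(U)$, Theorem \ref{thm.carl} gives $s^{3/2}\|g\|+s^{1/2}\|\nabla g\|\le C\|Pg\|$. By the formula for $P$,
\begin{equation}\label{H2}
\|Ag\|\le Cs^{1/2}\|Pg\|.
\end{equation}
Let $y=A^{-1}z$, so that $s^2\|y\|+s\|\nabla y\|+\|\nabla^2y\|\le C\|z\|$. Then
\[
\|[A,P]y\|\le C\big(s\|\nabla^2y\|+s^2\|\nabla y\|+s^2\|y\|\big)\le Cs\|z\|.
\]
Since $APy=Pz+[A,P]y$, we get $\|Py\|\le\|A^{-1}Pz\|+Cs^{-1}\|z\|$.

Take $\tilde\chi\in C_c^\infty(U)$ equal to $1$ on $\{r_0/2\le r_j\le2R\}$. Both $[A,\tilde\chi]y$ and $[P,\tilde\chi]y$ have norm at most $Cs^{-1}\|z\|$. Thus \eqref{H2} for $g=\tilde\chi y$ yields
\[
\|z\|\le Cs^{1/2}\|A^{-1}Pz\|+Cs^{-1/2}\|z\|,
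\]
and the last term can be absorbed.
\end{proof}

\section{Solving the data assimilation problem}\label{sec.solve}

The minimum in \eqref{N} is the squared norm of a quotient of a Hilbert space. It is therefore attained, and $\cN_t$ is a nonnegative quadratic form. The choice $(m,\zeta)=(w,0)$ shows that $\cN_t(w)\le\|\rho w\|^2$.

Suppose that $w$ is divergence free with mean $\bar w$. Then $w-\bar w=(-\Delta)^{-1}\curl(\curl m+\zeta)$. Since $\rho\ge1$, this gives $\|w-\bar w\|^2\le Cs^2\cN_t(w)$. Also
\[
|\bar w|\,|\om^h|^{1/2}=\|I_h\bar w\|\le\|I_hw\|+\|w-\bar w\|.
\]
Therefore
\begin{equation}\label{coercive}
\|w\|^2\le Cs^2\big(\cN_t(w)+\|I_hw\|^2\big).
\end{equation}

For the algorithm we write $w=v-u$, $w_n=w(t_n)$ and
\[
\cE_n=\cN_{t_n}(w_n)+\mu\|I_hw_n\|^2 .
\]

\begin{lem}\label{lem.analysis}
Under {\rm(H)} the algorithm is well defined, $v$ is $M$-regular, and
\begin{equation}\label{ana}
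\cE_n\le\cN_{t_n}\big(w(t_n^-)\big)+\mu\delta^2 .
\end{equation}
Under {\rm(H$'$)}, $v$ is $M$-Lipschitz.
\end{lem}

\begin{proof}
By \eqref{coercive}, the functional in \eqref{analysis} is strictly convex and coercive on divergence-free fields. It is also continuous, so it has a unique minimizer in $\cV$. For large $s$ we have $\tau\le\tau_0$. The forecast then exists and obeys the stated bounds, and the tracers are defined by \eqref{loglip}.

Testing the variational inequality for \eqref{analysis} with $u(t_n)\in\cV$ gives
\[
\cN_{t_n}\big(w_n-w(t_n^-),w_n\big)+\mu(I_hw_n-e_n,I_hw_n)\le0,
\]
where $\cN_{t_n}(\cdot,\cdot)$ is the associated bilinear form. The Cauchy--Schwarz inequality gives \eqref{ana}.
\end{proof}

In the rest of this section and in the next, $v$ is any $M$-regular field and the tracers are carried by $v$. Let
\[
D(t)=K_{2R}\cup\{x:\Phi(x,t)>T+3\}.
\]
On this set either the flow is observed or the weight is comparatively small. Part (iii) below is the key geometric fact. It says that, outside $D(t)$, the minimum defining $\Phi$ is never attained near the critical point of a $\Phi_j$.

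\begin{lem}\label{lem.age}
\begin{enumerate}[\rm(i)]
\item At most $C$ tracers are present at any time, and $0\le\Phi\le T+5$. Between release times, $\Phi$ is Lipschitz with constant $C$, and $(\partial_t+v\cdot\nabla)\Phi\ge1$ almost everywhere.
\item At a release time $t$, we have $\Phi(\cdot,t)=\Phi(\cdot,t^-)$ outside $K_R\cup\{\Phi(\cdot,t)\ge T+4\}$.
\item If $x\notin D(t)$, there is a tracer $j$ with $\Phi(x,t)=\Phi_j(x,t)$ and $r_0\le r_j\le R$.
\item Let $u$ be $M$-regular and $t\ge T$. Suppose that $|v-u|\le\sigma$ on $\{\Phi\le T+1\}$ at all times up to $t$. Then the wake of $u$ satisfies $W(t)\subset\{\Phi(\cdot,t)\le T+1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k\sigma\le t<(k+1)\sigma$. Every tracer has $a_j\ge t-k\sigma$. If $r_j\ge R$, then $\Phi_j\ge a_j+T+4$. So a tracer can lower the minimum in \eqref{Phi} only where $r_j<R$, and only while $a_j<T+4+\sigma$. In particular, discarding it causes no jump. Also, \eqref{sigma} and $e^{-\Lambda a_j}\ge\beta$ imply
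\begin{equation}\label{core}
\Phi_j<a_j+\sigma\qquad\text{if }r_j\le2r_0 .
\end{equation}

(i) The bound on the number of tracers is clear. Each $\Phi_j$ is Lipschitz because $\gamma e^{-\Lambda a_j}\ge2$ and $|\dot X_j|\le M$. Where $0<r_j<R$, \eqref{loglip} gives $(\partial_t+v\cdot\nabla)r_j\ge-\Lambda r_j\log(1/r_j)$. Hence
\[
(\partial_t+v\cdot\nabla)\big(e^{-\Lambda a_j}\log r_j\big)\ge0,
\]
and so $(\partial_t+v\cdot\nabla)\Phi_j\ge1$. The first entry of the minimum in \eqref{Phi} has derivative $1$. The claim follows, since two Lipschitz functions have the same derivatives almost everywhere on the set where they agree.

(ii) Outside $K_R$ the new tracers have $\Phi_j\ge T+4$. If $\Phi(x,t)<T+4$ at such a point, the minimum is attained by an old tracer. The same tracer realizes $\Phi(x,t^-)$.

(iii) Since $\Phi(x,t)\le T+3$, the minimum is attained by a tracer $j$ with $r_j<R$. If $a_j<\sigma$, then $\operatorname{dist}(x,K)<R+M\sigma<2R$, which is excluded. Hence another tracer $i$ has been released from the same point, a time $\sigma$ after $j$. At that moment the two were at most $M\sigma$ apart. By \eqref{osgood}, $|X_i(t)-X_j(t)|\le r_0$. If $r_j<r_0$, then $r_i<2r_0$, and \eqref{core} gives
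\[
\Phi_i(x,t)<a_i+\sigma=a_j\le\Phi_j(x,t).
\]
This contradicts the choice of $j$.

(iv) Let $X$ be a trajectory of $u$ with $X(t')\in K$, where $t'\in[t-T,t]$. Choose a tracer $j$ released at a time $t''\in[\sigma,t]$ with $|t''-t'|\le\sigma$, from a point within $\sigma$ of $X(t')$. Up to time $t$ we have $\Phi\le a_j\le T+\sigma$ along $X_j$, and so $|v-u|\le\sigma$ there. By \eqref{loglip} for $u$, the function
\[
g(\tilde t)=|X_j(\tilde t)-X(\tilde t)|+\sigma(t-\tilde t),\qquad t''\le\tilde t\le t,
\]
satisfies $g'\le\Lambda g\log(1/g)$ whenever $g\le1/e$. Since $g(t'')\le(M+T+2)\sigma$, \eqref{osgood} gives $|X_j(t)-X(t)|\le r_0$. By \eqref{core}, $\Phi(X(t),t)\le T+2\sigma\le T+1$.
\end{proof}

Put $\rho_*=\exp(se^{-\lambda(T+3)})$. Since $\rho\le e^s$, every $g\in L^2$ satisfies
\begin{equation}\label{Dbound}
\|\rho g\|_{D(t)}^2\le e^{2s}\|g\|^2_{K_{2R}}+\rho_*^2\|g\|^2 .
\end{equation}
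The last term can be dropped if $\Phi(\cdot,t)\le T+3$ everywhere. For a difference $w$ of $M$-regular fields we also have
\begin{equation}\label{pointwise}
\|w\|_{\{\Phi\le T+2\}}\le e^{-cs}\rho_*^{-1}\|\rho w\|,\qquad
\sup_{\{\Phi\le T+1\}}|w|\le C\|w\|_{\{\Phi\le T+2\}}^{1/(d+1)} .
\end{equation}
The first bound holds because $\rho\ge e^{cs}\rho_*$ on $\{\Phi\le T+2\}$. For the second, recall that $w$ is bounded in $C^{1/2}$ and $\Phi$ is Lipschitz. If $\Phi(x)\le T+1$, then $|w|\ge|w(x)|/2$ and $\Phi\le T+2$ on the ball of radius $c|w(x)|^2$ about $x$.

\section{Weighted estimates}\label{sec.weighted}

We first bound the weighted velocity by $\cN_t$. The estimate loses only a power of $s$, although the weight varies by a factor that is exponential in $s$.

\begin{lem}\label{lem.elliptic}
For every divergence-free $w\in L^2$ and every $t$,
\begin{equation}\label{elliptic}
\|\rho w\|^2\le Cs\,\cN_t(w)+2\|\rho w\|^2_{D(t)} .
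\end{equation}
\end{lem}

\begin{proof}
Let $(m,\zeta)$ realize the minimum in \eqref{N}, so that $\Delta w=-\curl(\curl m+\zeta)$. Fix a tracer $j$. Let $\chi_j$ be a fixed smooth function of $r_j$, equal to $1$ on $[r_0,R]$ and supported in $[r_0/2,2R]$. Let $\psi$ and $P$ be as in Lemma \ref{lem.shift}, and put $z_j=e^{s\psi}\chi_jw$. Then
\[
Pz_j=e^{s\psi}\Big(-\chi_j\curl(\curl m+\zeta)+2\sum_i\partial_i(w\,\partial_i\chi_j)-w\Delta\chi_j\Big).
\]
Use the product rule to move the derivatives of $m$, $\zeta$ and $w$ to the outside. Each derivative that falls on $e^{s\psi}$ costs a factor $Cs$. For $0\le k\le2$, the operator $A^{-1}\nabla^k$ has norm at most $Cs^{k-2}$ on $L^2$. Moreover $e^{s\psi}\le\rho$ on the support of $\chi_j$, because $\Phi\le\Phi_j$. Therefore
\[
\|A^{-1}Pz_j\|\le C\big(\|\rho m\|+s^{-1}\|\rho\zeta\|+s^{-1}\|\rho w\|\big).
\]
By Lemma \ref{lem.age}(iii), at each point outside $D(t)$ we have $\rho w=z_j$ for some $j$. There are at most $C$ tracers, so Lemma \ref{lem.shift} gives
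\[
\|\rho w\|^2_{\Om\setminus D(t)}\le\sum_j\|z_j\|^2\le Cs\,\cN_t(w)+Cs^{-1}\|\rho w\|^2 .
\]
This proves \eqref{elliptic} for large $s$.
\end{proof}

Define $\kappa$ by $4\kappa=e^{-\lambda(T+5)}$, so that $\varphi\ge4\kappa$. Let
\[
\cR_t(w)=\|\rho(t)w\|^2_{D(t)}+\iota s^2,
\]
where $\iota=1$ in general, and $\iota=0$ may be taken if $v$ is $M$-Lipschitz.

\begin{lem}\label{lem.forecast}
Let $\lambda$ be sufficiently large and let $\nu s\le c$. Suppose that $u$ and $v$ are $M$-regular solutions on $[t',t'']\subset[k\sigma,(k+1)\sigma]$, and let $w=v-u$. Then
\begin{equation}\label{forecast}
\cN_{t''}(w(t''))\le e^{-2\kappa s(t''-t')}\cN_{t'}(w(t'))+\int_{t'}^{t''}\cR_t(w(t))\,dt .
\end{equation}
If $t''=(k+1)\sigma$, the left side is computed with the weight $\rho(t''^{\,-})$.
\end{lem}

\begin{proof}
\emph{Step 1: a smooth drift.} We mollify $v$ at a scale comparable to $1/\rho(x,t)$. Let $\eta_l$ be a standard mollifier in $x$, supported in the ball of radius $l$. Put
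\[
\ell=\exp\big(-s\,\varphi*\eta_{1/s}\big),\qquad b(x,t)=\big(v(t)*\eta_{\ell(x,t)}\big)(x).
\]
Since $\varphi$ is Lipschitz, $C^{-1}\le\ell\rho\le C$. For large $s$ it follows that $\ell\le1/e$, $\log(1/\ell)\le2s\varphi$ and $|\nabla\ell|\le Cs\ell\le1$. The kernels $\nabla\eta_l$ and $\partial_l\eta_l$ have mean zero and $L^1$ norm at most $c_d/l$. Hence \eqref{loglip} gives
\begin{equation}\label{b}
|\nabla b|\le c_d\Lambda s\varphi,\qquad\rho|b-v|\le Cs .
\end{equation}
For fixed $s$, all spatial derivatives of $b$ are bounded. Since $|b-v|\le Cse^{-4\kappa s}$, Lemma \ref{lem.age}(i) gives $(\partial_t+b\cdot\nabla)\Phi\ge1/2$. Thus
\begin{equation}\label{Dlog}
2(\partial_t+b\cdot\nabla)\log\rho\le-\lambda s\varphi .
\end{equation}

\emph{Step 2: a representation of the error.} Define the Lie derivatives
\[
L_bm=b\cdot\nabla m+\sum_im_i\nabla b_i,\qquad\tilde L_b\zeta=b\cdot\nabla\zeta-\zeta\cdot\nabla b+(\dv b)\zeta .
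\]
They satisfy $\curl L_bm=\tilde L_b\curl m$, and $\tilde L_b\xi=\curl(\xi\times b)$ when $\dv\xi=0$. Let $\xi=\curl w$. Subtracting the two vorticity equations gives
\[
(\partial_t+\tilde L_b-\nu\Delta+\alpha)\xi=\curl G,\qquad G=\xi\times(b-v)-(\curl u)\times w .
\]
Here $|G|\le2M|b-v|+M|w|$. Start $(m,\zeta)$ at time $t'$ from the minimizer in \eqref{N}, and solve
\[
(\partial_t+L_b-\nu\Delta+\alpha)m=G,\qquad(\partial_t+\tilde L_b-\nu\Delta+\alpha)\zeta=0 .
\]
These linear systems have spatially smooth coefficients. For every $\nu\ge0$ they are well posed in Sobolev spaces of any order, positive or negative. The fields $\curl m+\zeta$ and $\xi$ solve the same equation with the same initial value, so they coincide. Consequently
\[
E(t):=\|\rho m\|^2+s^{-2}\|\rho\zeta\|^2\ge\cN_t(w(t)),
\]
with equality at $t'$.

\emph{Step 3: the energy estimate.} We integrate by parts and use $\int\rho^2m\cdot\Delta m\le\int|\nabla\rho|^2|m|^2$, and likewise for $\zeta$. This gives
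\[
E'\le\int_\Om\Big[2(\partial_t+b\cdot\nabla)\log\rho+c_d|\nabla b|+2\nu|\nabla\log\rho|^2\Big]\rho^2\big(|m|^2+s^{-2}|\zeta|^2\big)+2\|\rho G\|\|\rho m\| .
\]
Only one derivative of $\rho$ is involved, and the inequality is justified by approximating the initial values and $G$ by smooth fields.

We have $2\nu|\nabla\log\rho|^2\le C\nu s^2\varphi\le s\varphi$ when $\nu s\le c$. By \eqref{b} and \eqref{Dlog}, the bracket is at most $-(\lambda-c_d\Lambda-1)s\varphi$. We now fix
\[
\lambda=\max\{\lambda_0,\ c_d\Lambda+2\},
\]
so that the bracket is at most $-4\kappa s$. Young's inequality gives
\[
E'\le-3\kappa sE+Cs^{-1}\big(\|\rho w\|^2+\|\rho(b-v)\|^2\big).
\]
By Lemma \ref{lem.elliptic}, $\|\rho w\|^2\le CsE+2\|\rho w\|_{D(t)}^2$. The resulting term $CE$ is absorbed for large $s$, and we obtain
\begin{equation}\label{Eprime}
E'\le-2\kappa sE+\|\rho w\|^2_{D(t)}+Cs^{-1}\|\rho(b-v)\|^2 .
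\end{equation}
By \eqref{b} the last term is at most $s^2$. This proves \eqref{forecast} with $\iota=1$.

If $v$ is $M$-Lipschitz, take instead $b=v*\eta_l$ with a small constant $l$. The first bound in \eqref{b} and \eqref{Dlog} remain true, and hence so does \eqref{Eprime}. Integrating it and letting $l\to0$ gives \eqref{forecast} with $\iota=0$.
\end{proof}

It remains to account for the jumps of the weight.

\begin{lem}\label{lem.release}
If $t$ is a release time and $w\in H^1$, then $\cN_t(w)\le3\cN_{t^-}(w)+3\|\rho(t)w\|^2_{D(t)}$.
\end{lem}

\begin{proof}
Since $\Phi(\cdot,t)$ is Lipschitz, there is a function $\chi:\Om\to[0,1]$ with $|\nabla\chi|\le C$ that equals $1$ on $K_R\cup\{\Phi(\cdot,t)\ge T+4\}$ and vanishes outside $D(t)$. Let $(m,\zeta)$ be the minimizer for $\cN_{t^-}(w)$, and put
\[
\tilde m=(1-\chi)m+\chi w,\qquad\tilde\zeta=(1-\chi)\zeta+\nabla\chi\times(m-w).
\]
Then $\curl\tilde m+\tilde\zeta=\curl w$. The terms containing $m$ or $\zeta$ vanish almost everywhere on $\{\chi=1\}$. Elsewhere $\rho(t)=\rho(t^-)$, by Lemma \ref{lem.age}(ii). Hence
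\[
\|\rho(t)\tilde m\|^2+s^{-2}\|\rho(t)\tilde\zeta\|^2\le(2+Cs^{-2})\big(\|\rho(t^-)m\|^2+\|\rho(t)w\|_{D(t)}^2\big)+3s^{-2}\|\rho(t^-)\zeta\|^2,
\]
which gives the claim for large $s$.
\end{proof}

\section{Local data assimilation}\label{sec.DA}

We return to the algorithm and assume \eqref{params}. Both convergence proofs use the same recursion.

\begin{lem}\label{lem.rec}
Suppose that for some $F\ge0$ and all $n\ge i$, the two quantities
\begin{equation}\label{two}
\frac1\tau\int_{t_n}^{t_{n+1}}\cR_t(w(t))\,dt\qquad\text{and}\qquad\cR_{t_{n+1}}\big(w(t_{n+1}^-)\big)
\end{equation}
are at most $\frac14\cE_n+F$. Then, for $n\ge i$,
\[
\cE_n\le4e^{-\kappa s(t_n-t_i)/2}\cE_i+C\big(F+e^{6s}\delta^2\big).
\]
\end{lem}

\begin{proof}
Let $\mathbf 1_n=1$ if $t_n$ is a release time, and $\mathbf 1_n=0$ otherwise. For large $s$, the number $\kappa s$ is large and $\kappa s\tau$ is small. Hence
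\[
e^{-2\kappa s\tau}+\tfrac14\tau\le e^{-\kappa s\tau},\qquad3\big(e^{-\kappa s\tau}+\tfrac14\big)\le4e^{-\kappa s\tau}.
\]
Apply Lemma \ref{lem.forecast} on $[t_n,t_{n+1}]$, then Lemma \ref{lem.release} if $\mathbf 1_{n+1}=1$, and then \eqref{ana}. We obtain
\[
\cE_{n+1}\le4^{\mathbf 1_{n+1}}e^{-\kappa s\tau}\cE_n+3(\tau+\mathbf 1_{n+1})F+\mu\delta^2 .
\]
The interval $(t_k,t_n]$ contains at most $1+(t_n-t_k)/\sigma$ release times, and $4\le e^{\kappa s\sigma/2}$. The product of the coefficients over this interval is therefore at most $4e^{-\kappa s(t_n-t_k)/2}$. Summing the geometric series and using $\mu/\tau\le Ce^{6s}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $t\in[t_n,t_{n+1})$. By \eqref{timecont} and \eqref{interp},
\[
\|w(t)\|^2_{K_{2R}}\le3\|I_hw_n\|^2+C(h^2+\tau)\le3e^{-3s}\cE_n+Ce^{-2s}.
\]
The same bound holds for $w(t_{n+1}^-)$. Since $s^2\le\rho_*^2$ and $\|w\|\le2M$, \eqref{Dbound} gives
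\begin{equation}\label{Rbound}
\cR_t(w(t))\le\tfrac14\cE_n+C\rho_*^2,
\end{equation}
and likewise for the second quantity in \eqref{two}.

At time $0$ there are no tracers, so $\rho\le\rho_*$. Thus $\cE_0\le C\rho_*^2$ by \eqref{ana}, whatever the first guess. Lemma \ref{lem.rec} now yields
\begin{equation}\label{Ebound}
\cE_n\le C\rho_*^2\qquad\text{for all }n .
\end{equation}
By \eqref{Rbound} and \eqref{forecast}, both $\cR_t(w(t))$ and $\cN_t(w(t))$ are at most $C\rho_*^2$ at all times. Lemma \ref{lem.elliptic} gives $\|\rho w(t)\|^2\le Cs\rho_*^2$. By \eqref{pointwise}, with a smaller $c$ and $s$ large,
\[
|w(x,t)|\le e^{-cs}\le\sigma\qquad\text{whenever }\Phi(x,t)\le T+1 .
\]
This holds for all $t\ge0$, so Lemma \ref{lem.age}(iv) applies. It gives
\begin{equation}\label{inclusion}
W(t)\subset\{\Phi(\cdot,t)\le T+1\}\qquad\text{for }t\ge T,
\end{equation}
which completes the proof.
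\end{proof}

For exact convergence, we need a bound on the error near $K$ that is linear in $w_n$.

\begin{lem}\label{lem.local}
Assume {\rm(H$'$)}. For $t\in(t_n,t_{n+1})$, and for $t=t_{n+1}^-$,
\[
\|w(t)\|_{K_{2R}}\le\|I_hw_n\|+C\sqrt\tau\,\|w_n\|+C\min\Big\{h,\ \|w_n\|,\ \frac{h\|w_n\|}{\sqrt{\nu(t-t_n)}}\Big\}.
\]
The last entry is omitted if $\nu=0$.
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(K_{3R})$ satisfy $0\le\chi\le1$, with $\chi=1$ on $K_{2R}$. By \eqref{weq},
\[
(\partial_t+v\cdot\nabla-\nu\Delta)(\chi w)=(v\cdot\nabla\chi-\nu\Delta\chi)w-2\nu\nabla\chi\cdot\nabla w-\chi(w\cdot\nabla u+\nabla q+\alpha w).
\]
By \eqref{energy}, the right side has norm at most $C\sqrt\tau\|w_n\|$ in $L^1(t_n,t;L^2)$.

Let $\theta$ solve $(\partial_t+v\cdot\nabla+\nu\Delta)\theta=0$ backward from a smooth value at time $t$ with $\|\theta(t)\|=1$. Then $\|\theta\|\le1$ on $[t_n,t]$, and
\[
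(\chi w(t),\theta(t))\le\|I_hw_n\|+\big(w_n-I_hw_n,\chi\theta(t_n)\big)+C\sqrt\tau\|w_n\| .
\]
The middle term is at most $\|w_n\|$. It is also at most $Ch$, by \eqref{interp}.

Now let $\nu>0$. We have $2\nu\int_{t_n}^t\|\nabla\theta\|^2\le1$, and $\|\nabla\theta(t_n)\|\le e^{M\tau}\|\nabla\theta(t')\|$ for $t'\in[t_n,t]$. Hence $\|\nabla\theta(t_n)\|\le C(\nu(t-t_n))^{-1/2}$. Since $I_h$ is self-adjoint and $\chi$ is supported in $\om^h$, \eqref{interp} also bounds the middle term by
\[
h\|w_n\|\,\|\nabla(\chi\theta(t_n))\|\le Ch\|w_n\|\big(\nu(t-t_n)\big)^{-1/2}.
\]
Taking the supremum over $\theta(t)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{inclusion} and flushing, $\Phi\le T+1$ everywhere for $t\ge T$. We may also take $\iota=0$. Thus \eqref{Dbound} gives
\[
\cR_t(g)\le e^{2s}\|g\|^2_{K_{2R}}\qquad\text{for }t\ge T .
\]
Let $t_i$ be the first observation time with $t_i\ge T$, and let $n\ge i$.

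If $h^2\le\tau^3\nu$, the square of the minimum in Lemma \ref{lem.local} is at most
\[
\min\Big\{1,\frac{\tau^3}{t-t_n}\Big\}\|w_n\|^2\le\tau^{3/2}(t-t_n)^{-1/2}\|w_n\|^2 .
\]
This includes the case $h=\nu=0$, in which the minimum vanishes. The average of the right side over $[t_n,t_{n+1}]$, and its value at $t_{n+1}$, are at most $2\tau\|w_n\|^2$. If $h^2>\tau^3\nu$, we bound the minimum by $h$.

In either case, by \eqref{coercive}, both quantities in \eqref{two} are at most
\[
Ce^{2s}\big(\|I_hw_n\|^2+\tau\|w_n\|^2+h_\nu^2\big)\le Cs^2e^{-s}\cE_n+Ce^{2s}h_\nu^2\le\tfrac14\cE_n+Ce^{2s}h_\nu^2 .
\]
Lemma \ref{lem.rec} and \eqref{Ebound} give
\[
\cE_n\le Ce^{6s}\big(e^{-\kappa s(t_n-T)/2}+h_\nu^2+\delta^2\big).
\]
Finally, $\|w(t)\|\le C\|w_n\|\le Cs\,\cE_n^{1/2}$ on $[t_n,t_{n+1})$, by \eqref{energy} and \eqref{coercive}. This proves the theorem for $t\ge t_i$. On $[T,t_i)$ it follows from $\|w\|\le2M$.
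\end{proof}

\section{The geometric condition}\label{sec.geom}

\begin{proof}[Proof of Theorem \ref{thm3}]
For (a) and (b) we exchange the names of the two solutions. Then $W(T)$ is the wake of $v$, the field that carries the tracers. Lemma \ref{lem.age}(iv), with $v$ in place of $u$, gives $W(T)\subset\{\Phi(\cdot,T)\le T+1\}$.

Put $w=v-u$, $S=\sup_{[0,T]}\|w\|$ and $\mathcal O=\mathcal O(u,v)$. Let $s\ge s_*$ and $\nu s\le c$. We have $\cN_0(w(0))\le\rho_*^2S^2$, and there are at most $T/\sigma$ release times in $[0,T]$. Lemmas \ref{lem.forecast} and \ref{lem.release}, followed by Lemma \ref{lem.elliptic} and \eqref{Dbound}, give
\[
\|\rho w(T)\|^2\le Cs\big(e^{2s}\mathcal O^2+\rho_*^2S^2+\iota s^2\big).
\]
By \eqref{pointwise},
\begin{equation}\label{twosol}
\|w(T)\|_{\{\Phi\le T+2\}}\le e^s\mathcal O+e^{-cs}(S+\iota).
\end{equation}

(a) Here $S\le2M$. Choose $s=\min\{\frac12\log(1/\mathcal O),\,c/\nu\}$, and let $s\to\infty$ if $\mathcal O=\nu=0$. If this number is less than $s_*$, the claim holds by enlarging $C$. Otherwise it follows from \eqref{twosol} and the second bound in \eqref{pointwise}.

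(b) Since $\om$ is open, each point of $\Om$ has a neighborhood whose backward trajectories from time $T$ all meet one closed ball in $\om$. By compactness there is a compact set $K\subset\om$ with $W(T)=\Om$. Taking $\iota=0$ in \eqref{twosol} gives
\[
\|w(T)\|\le e^s\mathcal O+e^{-cs}S .
\]
When $\nu=0$ the energy estimate for \eqref{weq} holds in both time directions, so $S\le e^{(M+1)T}\|w(T)\|$. Fixing $s$ large proves \eqref{obs}.

(c) We use the fact that short waves travel with the fluid; compare \cite{FV}. There is an open ball $B$ such that the trajectories of $u$ starting in $B$ avoid $\overline\om$ during $[0,T]$. Let $B'$ be a smaller concentric ball. Let $\theta$ be a smooth scalar transported by $u$, with $\theta(0)=0$ on $B'$ and $\theta(0)=1$ outside $B$. Then $\theta=1$ on $\om\times[0,T]$.

Choose smooth divergence-free fields $g_k$, supported in $B'$ and orthonormal in $L^2$. By continuous dependence for smooth solutions, there are $\epsilon_k>0$ such that the solutions $v_k$ with initial values $u(0)+\epsilon_kg_k$ exist on $[0,T]$ and converge to $u$ in $C([0,T];C^\infty)$. The fields $w_k=(v_k-u)/\epsilon_k$ satisfy
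\[
\partial_tw_k+u\cdot\nabla w_k+w_k\cdot\nabla v_k+\nabla q_k+\alpha w_k=0,\qquad
q_k=(-\Delta)^{-1}\dv\big(w_k\cdot\nabla(u+v_k)\big).
\]
They are bounded in $L^\infty(0,T;L^2)$, and their time derivatives are bounded in $L^\infty(0,T;H^{-1})$. The sequence is therefore precompact in $C([0,T];H^{-1})$. Since $g_k\rightharpoonup0$, any limit solves the Euler equations linearized at $u$ with zero initial value, and so vanishes. Hence $w_k\to0$ in $C([0,T];H^{-1})$, and $q_k\to0$ in $C([0,T];L^2)$.

Testing the equation with $\theta^2w_k$ and integrating the pressure term by parts gives
\[
\frac d{dt}\|\theta w_k\|^2\le C\|\theta w_k\|^2+C\|q_k\|\|w_k\|,\qquad\theta w_k|_{t=0}=0,
\]
with $C$ independent of $k$. It follows that $\sup_t\|w_k(t)\|_\om\to0$, while $\|w_k(0)\|=1$. Thus \eqref{obs} fails for $v=v_k$ when $k$ is large.
\end{proof}

\begin{rmk}\label{rmk.vortex}
In general, no algorithm can recover the velocity of fluid that has never been observed. Let $d=2$, $\nu=\alpha=0$ and $f=0$, and let $u\equiv U$ be constant. If $V$ is a smooth circular vortex whose velocity is supported in a small disc, then $v=U+V(x-Ut)$ is also a solution. Suppose that the trajectory of $u$ arriving at $x$ at time $T$ avoids $\overline\om$ during $[0,T]$. We can then choose $V$ so that $v=u$ in $\om\times[0,T]$ but $v(x,T)\ne u(x,T)$.
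\end{rmk}

\section{Summary}\label{sec.summary}

At high Reynolds number, a fixed group of sensors stably determines the velocity of the fluid that has recently passed it. We gave a causal algorithm, with a convex analysis step, that recovers this part of the flow without a good first guess. Its number of observations is polynomial in the inverse tolerance and uniform down to $\nu=0$. In two dimensions bounded vorticity is the only regularity required. For Lipschitz flows in which every particle passes the sensors within a fixed time, the algorithm synchronizes exponentially. For smooth Euler flows this geometric condition is also necessary for Lipschitz stability, apart from trajectories that only touch the boundary of the subdomain.

The results have three limitations. The constants deteriorate very quickly with $MT$, and we have neither optimized them nor tested the scheme numerically. In three dimensions the reference flow is assumed to remain smooth. Finally, the correction is not confined to the observed region, so the theorems do not decide when the nudging equation of \cite{BBJ} itself synchronizes.

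\end{document}
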